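# ON THE SUPPORT OF DIFFEOMORPHISM INVARIANT MEASURES ON SPACES OF CONNECTIONS

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that, for *every* diffeomorphism invariant probability measure on the Ashtekar-Isham space $\overline{\mathcal A/\mathcal G}$, the non-flat limits of sequences of continuous connections lie in a set of measure zero. The same holds for all non-flat generalized connections whose Wilson loops are of the first Baire class. This extends the theorem of Marolf and Mourão, which concerns smooth connections and the Ashtekar-Lewandowski measure.

We then show that the result is sharp. For a connected gauge group, taking limits of sequences *twice*, starting from the smooth connections, produces a set of outer measure one for every probability measure on the cylindrical $\sigma$-algebra. Quantum states can therefore be realized as functions on this set, which has only the cardinality of the continuum.

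## 1. Introduction

In the connection representation of a gauge theory, states are square integrable functions with respect to a measure on a space of gauge fields. The classical space $\mathcal A/\mathcal G$ of smooth connections modulo gauge transformations is usually too small to carry this measure. The compactification $\overline{\mathcal A/\mathcal G}$ of Ashtekar and Isham [1] is large enough, but its points are holonomy maps with no regularity at all. One would like to know how far from the classical space one really has to go, and whether the answer depends on the measure.

Ashtekar and Lewandowski [2] built a diffeomorphism invariant measure $\mu_{AL}$ on $\overline{\mathcal A/\mathcal G}$ from the Haar measure, and Baez [3] found many other invariant measures. Marolf and Mourão [4] proved that $\mathcal A/\mathcal G$ lies in a $\mu_{AL}$-null set. Mourão, Thiemann and Velhinho [5] then showed that parallel transport along a given curve is $\mu_{AL}$-almost surely nowhere continuous, and Tlas [6] obtained a further nowhere continuity theorem. Fleischhack extended the result of [4] to all non-trivial compact groups and all smoothness classes of paths [7], and proved its analog for the two dimensional Yang-Mills measure [8]. These results concern particular measures whose finite dimensional distributions are known, and they exclude configurations that have some continuity.

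Here we assume nothing about the measure beyond its invariance, and we also determine where the exclusion stops. Let $\mathcal S_1$ be the set of limits in $\overline{\mathcal A/\mathcal G}$ of *sequences* of smooth connections. It contains, for example, every singular connection with a smooth regularization whose holonomies converge along all paths. It is part of the set $\mathcal R$ of generalized connections whose Wilson loops are of the first Baire class. Let $\mathcal S_2$ be the set of limits of sequences in $\mathcal S_1$, and $\mathcal F$ the set of flat connections. Writing $\mu^*$ for outer measure, our main results are

$$\mu^*(\mathcal R)=\mu(\mathcal F)\qquad\text{for every diffeomorphism invariant }\mu, \tag{1.1}$$

and, if the gauge group is connected,

$$\mu^*(\mathcal S_2)=1\qquad\text{for every }\mu . \tag{1.2}$$

In particular $\mu_{AL}^*(\mathcal S_1)=0$ while $\mu_{AL}^*(\mathcal S_2)=1$. To our knowledge neither (1.1) nor (1.2) has been obtained before, and (1.2) is new even for $\mu_{AL}$. We work throughout with piecewise analytic paths.

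Sect. 2 fixes the notation and recalls the facts we need. In Sect. 3 we prove (1.1), and in Sect. 4 we prove (1.2). Sect. 5 draws the consequences for the space of states.

## 2. Generalized connections and functions of the first class

Let $\Sigma$ be a connected, second countable, real analytic manifold of dimension $d\ge2$. By Grauert's theorem [9] we may regard $\Sigma$ as a closed analytic submanifold of a Euclidean space, and we give it the induced metric. Let $G\subset U(N)$ be a non-trivial compact Lie group.

An *edge* is an oriented arc given by an embedding of $[0,1]$ in $\Sigma$ that is analytic, with non-zero velocity, up to and including the endpoints. A *path* is a finite concatenation of edges, and a *loop* is a closed path. A generalized connection is a map $h$ from edges to $G$ such that

$$h(e^{-1})=h(e)^{-1},\qquad h(e)=h(e')h(e'') \tag{2.1}$$

whenever $e$ is cut into consecutive pieces $e',e''$. It extends multiplicatively to paths.

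These maps form a compact space $\overline{\mathcal A}$ under pointwise convergence. Its quotient by the gauge group $G^\Sigma$ is a compact Hausdorff space, which we denote by $\Omega$. This is the description of $\overline{\mathcal A/\mathcal G}$ given in [10]. A continuous connection on any principal $G$-bundle defines a point of $\overline{\mathcal A}$ once a frame is chosen in each fibre, and its class in $\Omega$ does not depend on the frames.

The Wilson loop functions $T_\alpha([h])=\frac1N\mathrm{Tr}\,h(\alpha)$ are continuous on $\Omega$. In the Hilbert-Schmidt norm,

$$\|h(\alpha)-1\|^2=2N\,\bigl(1-\mathrm{Re}\,T_\alpha([h])\bigr). \tag{2.2}$$

A cylindrical set is defined by a conjugation invariant Borel condition on the holonomies of finitely many loops with a common base point. Let $\mathcal B$ be the $\sigma$-algebra that these sets generate. Membership in a given $B\in\mathcal B$ depends only on the values of $h$ on countably many edges, because the sets with this property form a $\sigma$-algebra.

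Every $\sigma$-additive probability measure on $\mathcal B$ has a unique regular Borel extension [4, 10], which we denote by the same letter. For $Y\subset\Omega$ put

$$\mu^*(Y)=\inf\{\mu(B):\ Y\subset B\in\mathcal B\}. \tag{2.3}$$

The infimum is attained, by the intersection of a minimizing sequence. We call $Y$ *$\mu$-thick* if every $B\in\mathcal B$ disjoint from $Y$ is $\mu$-null.

There is a unique regular Borel measure on $\overline{\mathcal A}$ for which the holonomies along the edges of any finite embedded graph are independent and Haar distributed [10]. Its image on $\Omega$ is $\mu_{AL}$.

Let $\mathcal D$ be the group generated by the flows of complete analytic vector fields on $\Sigma$. It acts on $\Omega$ by homeomorphisms that preserve $\mathcal B$. We call a measure *invariant* if it is invariant under $\mathcal D$. Any measure invariant under all analytic diffeomorphisms, such as $\mu_{AL}$, has this property.

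The flat connections form the closed set

$$\mathcal F=\{[h]:\ h(\alpha)=1\ \text{for every null-homotopic loop }\alpha\}. \tag{2.4}$$

The holonomies around infinitely many disjoint small circles are independent and Haar distributed under $\mu_{AL}$, so $\mu_{AL}(\mathcal F)=0$.

A space is Polish if it is separable and completely metrizable. A function on such a space is *of the first class* if it is the pointwise limit of a sequence of continuous functions. Bounded lower semicontinuous functions are examples. We will use the following classical fact [11, Sect. 24].

**Theorem 2.1** (Baire)

*The points of continuity of a function of the first class on a Polish space form a dense $G_\delta$ set. Hence countably many such functions on a non-empty Polish space have a common point of continuity.*

By a *continuous family of loops* we mean loops $\alpha_k=\gamma^1_k\cdots\gamma^r_k$, with $r$ fixed and $k$ ranging over a Polish space. Each $\gamma^j_k:[0,1]\to\Sigma$ must be constant or parametrize an edge, and must depend continuously on $k$ in the $C^1$ topology.

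**Definition 2.2**

*(i) $\mathcal R$ is the set of $[h]\in\Omega$ such that $k\mapsto T_{\alpha_k}([h])$ is of the first class for every continuous family of loops.*

*(ii) Given a smooth principal $G$-bundle $P$ over $\Sigma$, $\mathcal S_0\subset\Omega$ is the set of classes of smooth connections on $P$, and $\mathcal S_{n+1}$ is the set of limits of convergent sequences in $\mathcal S_n$.*

**Proposition 2.3**

*The set $\mathcal R$ is $\mathcal D$-invariant. It contains $\mathcal F$ and every limit of a sequence of classes of continuous connections, on arbitrary bundles. In particular $\mathcal S_1\subset\mathcal R$.*

**Proof**

Analytic diffeomorphisms map continuous families to continuous families. For $[h]\in\mathcal F$ the number $T_{\alpha_k}([h])$ depends only on the free homotopy class of $\alpha_k$, so it is locally constant in $k$. For a continuous connection it is continuous in $k$, because solutions of linear differential equations depend continuously on the coefficients. Finally, convergence in $\Omega$ implies convergence of each $T_\alpha$. *Q.E.D.*

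## 3. Non-flat connections of the first class lie in a null set of every invariant measure

We come to the first of our two main results.

**Theorem 3.1**

*For every invariant probability measure $\mu$ on $\Omega$ there is a set $E\in\mathcal B$ such that*

$$\mathcal R\subset E\qquad\text{and}\qquad\mu(E\setminus\mathcal F)=0. \tag{3.1}$$

**Proof**

Choose $E\in\mathcal B$ containing $\mathcal R$ with $\mu(E)=\mu^*(\mathcal R)$, and set

$$\nu(B)=\mu(B\cap E). \tag{3.2}$$

If $B\in\mathcal B$ is disjoint from $\mathcal R$, then $E\setminus B$ still contains $\mathcal R$, so $\nu(B)=0$. Thus $\mathcal R$ is $\nu$-thick. For $\psi\in\mathcal D$ the set $\psi E$ also contains $\mathcal R$ and has minimal measure. It therefore differs from $E$ by a null set, and $\nu$ is invariant.

We will show that each null-homotopic loop has trivial holonomy $\nu$-almost everywhere. The idea is to find a curve near which the holonomies vary little in measure, and then to squeeze two given edges toward that curve by diffeomorphisms. This takes three lemmas.

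The difficulty in the first step is that the points of continuity supplied by Theorem 2.1 depend on the connection, and that $h(\alpha)$ is not assumed to be jointly measurable in $h$ and $\alpha$. We deal with it by a random version of the transfinite construction that defines the oscillation rank [12].

**Lemma 3.2**

*Let $K$ be a non-empty Polish space, $Q\subset K$ a countable dense set and $\epsilon>0$. For $q,q'\in Q$ let $\omega\mapsto\delta_\omega(q,q')$ be a real $\mathcal B$-measurable function on $\Omega$. Suppose that for each $\omega\in\mathcal R$ and each non-empty $S\subset Q$ there is an open set $V$, meeting $S$, such that $\delta_\omega\le\epsilon$ on all pairs of points of $V\cap S$.*

*Then there is a point $t\in K$ such that*

$$\nu\{\omega:\ \delta_\omega(q_n,q_n')>\epsilon\}\longrightarrow0 \tag{3.3}$$

*for all sequences $q_n,q'_n\in Q$ converging to $t$.*

**Proof of Lemma 3.2**

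Fix a countable base of $K$. For countable ordinals $\theta$ we define increasing open sets $U_\theta(\omega)\subset K$. Put $U_0=\emptyset$ and take unions at limit ordinals. To obtain $U_{\theta+1}(\omega)$, add to $U_\theta(\omega)$ every basic set $V$ such that

$$\delta_\omega(q,q')\le\epsilon\quad\text{for all }q,q'\in(V\cap Q)\setminus U_\theta(\omega). \tag{3.4}$$

Only countable operations occur, so by induction $\{\omega:t\in U_\theta(\omega)\}\in\mathcal B$ for every $t\in K$. Define

$$F_\theta(t)=\nu\{\omega:\ t\in U_\theta(\omega)\}. \tag{3.5}$$

Since the sets $U_\theta(\omega)$ are open, Fatou's lemma shows that $F_\theta$ is lower semicontinuous.

A monotone real function of the countable ordinals is eventually constant. As $Q$ is countable, there is a countable $\zeta$ with $F_\zeta(q)=F_{\zeta+1}(q)$ for all $q\in Q$. Hence $Q\cap U_\zeta=Q\cap U_{\zeta+1}$ almost everywhere.

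If this equality holds at some $\omega\in\mathcal R$, then $Q\subset U_\zeta(\omega)$. Otherwise the hypothesis, applied to $S=Q\setminus U_\zeta(\omega)$, would put a new point of $Q$ in $U_{\zeta+1}(\omega)$. Since $\mathcal R$ is $\nu$-thick, it follows that $Q\subset U_\zeta$ almost everywhere. Condition (3.4) is then vacuous, so $U_{\zeta+1}=K$ almost everywhere.

By Theorem 2.1 the countably many functions $F_\theta$, $\theta\le\zeta$, have a common point of continuity $t$. Up to a null set, $\Omega$ is the disjoint union of the sets

$$\Omega_\theta=\{\omega:\ t\in U_{\theta+1}(\omega)\setminus U_\theta(\omega)\},\qquad\theta\le\zeta .$$

Let $q_n,q'_n\to t$ and fix $\theta$. Because $U_\theta$ is open, $\nu\{q_n\in U_\theta,\ t\in U_\theta\}\to F_\theta(t)$. Also $F_\theta(q_n)\to F_\theta(t)$, by the choice of $t$. Subtracting gives

$$\nu\{q_n\in U_\theta,\ t\notin U_\theta\}\longrightarrow0, \tag{3.6}$$

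and the same holds for $q'_n$.

For $\omega\in\Omega_\theta$ the point $t$ lies in a basic set $V$ satisfying (3.4), and $q_n,q'_n\in V$ for large $n$. By dominated convergence,

$$\nu\bigl(\Omega_\theta\cap\{q_n,q'_n\notin U_\theta,\ \delta_\omega(q_n,q'_n)>\epsilon\}\bigr)\longrightarrow0. \tag{3.7}$$

Together, (3.6) and (3.7) give $\nu(\Omega_\theta\cap\{\delta_\omega(q_n,q'_n)>\epsilon\})\to0$. These terms are bounded by the summable numbers $\nu(\Omega_\theta)$, so we may sum over $\theta$ to obtain (3.3). *Q.E.D.*

We turn to the squeezing. The Polish space to which Lemma 3.2 is applied has to consist of analytic edges. We therefore need global analytic diffeomorphisms whose action is controlled in a complex domain.

Given $o\in\Sigma$, let $z:\Sigma\to\mathbb R^d$ be the orthogonal projection to the tangent space at $o$, with origin at $o$, multiplied by a constant $\lambda$. Near $o$ this is a chart. Take $\lambda$ so large that:

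- the inverse chart and the matrix $\gamma_{ij}=\lambda^{-2}\langle\nabla z_i,\nabla z_j\rangle$ extend holomorphically to the complex ball $|z|<3$;
- on this ball $\gamma$ is within $1/10$ of the identity in operator norm.

The real unit ball $O$ of such a chart will be called a *small ball*. Coordinates $(x,y)\in\mathbb R\times\mathbb R^{d-1}$ obtained from $z$ by a rotation will be called *adapted*. They satisfy the same two conditions.

Fix adapted coordinates and an interval $[a,b]\subset(-1,1)$. Fix also a closed rectangle $\Delta$ in the open unit disc of $\mathbb C$, symmetric about the real axis, with $[a,b]$ in its interior. Let $X$ be the closure, in the supremum norm on $\Delta$, of the polynomials in $x$ with coefficients in $\mathbb R^{d-1}$. By Runge's theorem, $X$ contains every $\mathbb C^{d-1}$-valued function that is holomorphic near $\Delta$ and real on the real axis. The set

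$$K=\{f\in X:\ \|f\|_\Delta<1\} \tag{3.8}$$

is Polish. Each $f\in K$ defines an edge $e_f=\{(x,f(x)):a\le x\le b\}$ in the chart.

**Lemma 3.3**

*Let $f_1,f_2\in K$ be holomorphic near $\Delta$, let $p\in K$ be a polynomial and let $\eta>0$. There are $\psi\in\mathcal D$ and $\tilde f_1,\tilde f_2\in K$ such that*

$$\psi(e_{f_i})=e_{\tilde f_i},\qquad\|\tilde f_i-p\|_\Delta<\eta,\qquad i=1,2. \tag{3.9}$$

**Proof of Lemma 3.3**

We may assume $\eta<1-\|p\|_\Delta$. The functions $x,y_j$ are restrictions of affine functions, so they are defined on all of $\Sigma$ and have bounded gradients. Let $\rho$ be the distance from the origin of the ambient Euclidean space, and consider the global analytic vector fields

$$Z_j=\exp(-\rho^2)\,\bigl(|\nabla x|^2\,\nabla y_j-\langle\nabla x,\nabla y_j\rangle\,\nabla x\bigr). \tag{3.10}$$

They annihilate $x$. In the chart, $Z_j=\sum_kM_{jk}\,\partial/\partial y_k$, where

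$$M_{jk}=\lambda^4\exp(-\rho^2)\,(\gamma_{xx}\gamma_{jk}-\gamma_{xj}\gamma_{xk}).$$

By the choice of $\lambda$, the matrix $M$ is holomorphic and invertible on $|z|<3$.

The functions $\sum_k(p_k(x)-y_k)(M^{-1})_{kj}$ are holomorphic on this ball and real at real points. Their Taylor polynomials converge uniformly on the compact subset $|x|\le2$, $|y|\le2$. Hence there are real polynomials $\kappa_j(x,y)$ such that the flow of $Z=\sum_j\kappa_jZ_j$ is given in the chart by

$$\dot x=0,\qquad\dot y=p(x)-y+r(x,y), \tag{3.11}$$

where $r$ is holomorphic and $|r|\le\eta/2$ on that compact set. The Gaussian factor in (3.10) makes $Z$ bounded on $\Sigma$. Since $\Sigma$ is closed in the Euclidean space, $Z$ is complete, and its flow $\psi_s$ lies in $\mathcal D$.

Now solve (3.11) for complex $x$ near $\Delta$, with $y(0)=f_i(x)$. We take $x$ close enough to $\Delta$ that $|x|$, $|f_i(x)|$ and $|p(x)|$ are less than one. As long as $|y|\le2$, variation of constants gives

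$$\bigl|\,y(s)-e^{-s}f_i(x)-(1-e^{-s})\,p(x)\,\bigr|\le\eta/2. \tag{3.12}$$

Thus $|y(s)|<1+\eta/2<2$, the solution exists for all $s\ge0$, and

$$|y(s)-p(x)|\le2e^{-s}+\eta/2 .$$

Fix $s$ with $2e^{-s}<\eta/2$ and put $\tilde f_i(x)=y(s)$. This function is holomorphic near $\Delta$, real on the real axis and within $\eta$ of $p$, so it lies in $K$. For $x\in[a,b]$ the solution is an integral curve of $Z$. Therefore $\psi=\psi_s$ satisfies (3.9). *Q.E.D.*

For paths $\beta,\beta'$ with the same endpoints, the condition $h(\beta)=h(\beta')$ is gauge invariant. Write $\beta\approx\beta'$ if it holds $\nu$-almost everywhere. This is an equivalence relation compatible with concatenation and inversion.

**Lemma 3.4**

*Let $e_1,e_2$ be edges in a small ball with the same endpoints. Suppose that, in one system of adapted coordinates, they are the graphs of analytic functions $f_1,f_2$ over $[a,b]$. Then $e_1\approx e_2$.*

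**Proof of Lemma 3.4**

Choose $\Delta$ so close to $[a,b]$ that $f_1,f_2$ are holomorphic near $\Delta$ and belong to $K$. For $f\in K$ let $\ell_f$ be the loop that runs along a coordinate segment from $o$ to the initial point of $e_f$, follows $e_f$, and returns to $o$ along a segment. By the Cauchy estimates this is a continuous family. Put

$$\delta_{[h]}(f,f')=\|h(\ell_f)-h(\ell_{f'})\|=\|h(\ell_f\ell_{f'}^{-1})-1\|. \tag{3.13}$$

By (2.2) this is a $\mathcal B$-measurable function of $[h]$. For fixed $[h]$ it is a pseudometric on $K$.

Apply Lemma 3.3 to every polynomial $p\in K$ with rational coefficients and every $\eta=1/n$. Let $Q$ be the set of all the resulting functions $\tilde f_1,\tilde f_2$. It is countable and dense in $K$.

Fix $\epsilon>0$. To verify the hypothesis of Lemma 3.2, let $[h]\in\mathcal R$ and $\emptyset\ne S\subset Q$. Since $G$ is totally bounded, there are $f^1,\dots,f^l\in K$ such that every $f\in K$ has $\delta_{[h]}(f,f^j)<\epsilon/2$ for some $j$. By (2.2) and the definition of $\mathcal R$, the functions $\delta_{[h]}(\cdot,f^j)$ are of the first class. Their restrictions to the closure $\overline S\subset K$ therefore have a common point of continuity $f^0$.

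Choose $j$ with $\delta_{[h]}(f^0,f^j)<\epsilon/2$. Then $\delta_{[h]}(\cdot,f^j)<\epsilon/2$ on $V\cap\overline S$ for some open $V\ni f^0$. This $V$ meets $S$, and the triangle inequality gives $\delta_{[h]}<\epsilon$ on pairs from $V\cap S$, as required.

Let $t\in K$ be the point supplied by Lemma 3.2. Approximating $t$ by rational polynomials, we find $\psi_n\in\mathcal D$ and $q_n,q'_n\in Q$ with

$$q_n,q'_n\to t,\qquad\psi_n(e_1)=e_{q_n},\qquad\psi_n(e_2)=e_{q'_n}.$$

These two edges have the same endpoints. The segments in (3.13) thus contribute only a conjugation, and

$$\delta_{[h]}(q_n,q'_n)=\|h(\psi_n(e_1e_2^{-1}))-1\|.$$

The invariance of $\nu$ and (3.3) now give

$$\nu\{\|h(e_1e_2^{-1})-1\|>\epsilon\}=\nu\{\delta_{[h]}(q_n,q'_n)>\epsilon\}\longrightarrow0. \tag{3.14}$$

The left side does not depend on $n$, so it vanishes for every $\epsilon>0$. *Q.E.D.*

We can now finish the proof of the theorem. Let $O$ be a small ball. Every edge in $O$ can be cut into finitely many pieces, each of which is a graph in some adapted coordinates. By Lemma 3.4 each piece is equivalent to its chord. Every loop in $O$ is therefore equivalent to a polygon.

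Next take three distinct points of $O$. Choose adapted coordinates in which their $x$-coordinates differ, and label the points $w_1,w_2,w_3$ in order of increasing $x$. There is a polynomial graph in $O$ through all three: approximate the broken line uniformly by a polynomial, and remove the small errors at the three points by quadratic interpolation. Applying Lemma 3.4 to this graph and to its two parts gives

$$[w_1,w_2]\,[w_2,w_3]\approx[w_1,w_3]. \tag{3.15}$$

Thus each triangle in $O$ has trivial holonomy almost everywhere. The same follows for each polygon, and hence for each loop in $O$.

Let $\alpha$ be null-homotopic. Subdivide a null-homotopy into a fine grid, and replace the interior sides of the grid by short piecewise analytic paths. By the Lebesgue number lemma we can arrange that the boundary of each cell lies in a small ball. Up to retracings, $\alpha$ is then a finite product of conjugates of loops in small balls. Consequently the open set

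$$N_\alpha=\{[h]:\ h(\alpha)\ne1\}$$

satisfies $\mu(E\cap N_\alpha)=0$.

The sets $N_\alpha$ cover $\Omega\setminus\mathcal F$. Any compact subset of $E\setminus\mathcal F$ is covered by finitely many of them, and so is $\mu$-null. By regularity, $\mu(E\setminus\mathcal F)=0$. *Q.E.D.*

Since $\mathcal F\subset\mathcal R\subset E$, we obtain at once:

**Corollary 3.5**

*(i) Every invariant probability measure satisfies $\mu^*(\mathcal R)=\mu(\mathcal F)$.*

*(ii) If $\mu$ is invariant and $\mu(\mathcal F)=0$, a single null set in $\mathcal B$ contains all limits of sequences of continuous connections on all bundles. This applies in particular to $\mu_{AL}$.*

The exception for flat connections is necessary, since the point mass at the trivial connection is invariant. Further invariant measures on $\mathcal F$ are described in [10].

## 4. Iterated limits of smooth connections form a thick set

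From now on $G$ is connected, and $P$ is any fixed smooth principal $G$-bundle over $\Sigma$. Our second main result shows that one more passage to the limit reverses the conclusion of Sect. 3.

**Theorem 4.1**

*For every $h\in\overline{\mathcal A}$ and every sequence of edges $e_1,e_2,\dots$ there is $h'\in\overline{\mathcal A}$ such that*

$$[h']\in\mathcal S_2\qquad\text{and}\qquad h'(e_i)=h(e_i)\ \text{ for all }i. \tag{4.1}$$

*Consequently $\mathcal S_2$ meets every non-empty set of $\mathcal B$, and is thick for every measure on $\mathcal B$.*

**Proof**

Choose a frame in each fibre of $P$, and write $H(e,A)\in G$ for the holonomy of a smooth connection $A$. Our convention is that $\dot H=HA(\dot e)$ in a local trivialization. Fix a smooth connection $A_0$ and put $h_0=H(\cdot,A_0)$.

We will modify $h_0$ by inserting group elements at germs of edges. Modifications of this kind were studied by Fleischhack [13] and Velhinho [14]. For finitely supported $g$, formula (4.2) below is, up to conventions, one of Velhinho's generalized flux transformations.

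Two edges define the same *ray* if they have a common initial segment. Each ray has an *opposite*, obtained by continuing it analytically backwards through its initial point. For an edge $e$, let $e^+_t$ (for $t<1$) and $e^-_t$ (for $t>0$) be the rays that leave $e(t)$ along $e$ forwards and backwards. They are opposite when $0<t<1$.

Let $g$ be a function from rays to $G$. Call $t\in(0,1)$ a *jump* of $g$ on $e$ if $g(e_t^+)\ne g(e_t^-)$. Call $g$ *admissible* if it has finitely many jumps on each edge. In that case take a partition $0=t_0<\dots<t_r=1$ that includes the jumps on $e$, and set

$$h_g(e)=\prod_{j=1}^{r}\ g(e^+_{t_{j-1}})\ h_0\bigl(e|_{[t_{j-1},t_j]}\bigr)\ g(e^-_{t_j})^{-1}, \tag{4.2}$$

with the factors ordered from left to right. Refining the partition does not change the product, and (2.1) follows. Thus $h_g\in\overline{\mathcal A}$.

Two lemmas about these connections will give the theorem.

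**Lemma 4.2**

*If $g=1$ except on finitely many rays, then $h_g$ is the pointwise limit of a sequence of smooth connections on $P$.*

**Proof of Lemma 4.2**

Let the exceptional rays be $s_1,\dots,s_l$, with initial points $o_1,\dots,o_l$, not necessarily distinct. Since $G$ is compact and connected, $g(s_j)=\exp v_j$ for some $v_j\in\mathrm{Lie}(G)$.

For each $j$ choose an analytic chart $(x,y)$ centered at $o_j$ in which $s_j$ is the positive $x$-axis. Choose also a smooth trivialization of $P$ near $o_j$ that agrees with the given frame at $o_j$. Let $\chi$ be a smooth function supported in the unit ball of $\mathbb R^d$, with $\int\chi(x,0)\,dx=1$. For large $n$ define

$$A_n=A_0+\sum_{j=1}^l a_{j,n},\qquad a_{j,n}=v_j\,2^n\chi\bigl(2^n(x-1/n),\,2^ny\bigr)\,dx, \tag{4.3}$$

each term being written in its own chart and trivialization. The form $a_{j,n}$ is supported in the ball $W_{j,n}$ with center $(1/n,0)$ and radius $2^{-n}$.

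By subdividing and inverting, it is enough to prove $H(e,A_n)\to h_g(e)$ for an edge $e$ that contains none of the $o_j$, except possibly as its initial point. For such an edge $h_g(e)=g(e_0^+)h_0(e)$.

We claim that if $e_0^+\ne s_j$, then $e$ misses $W_{j,n}$ for large $n$. This is clear if $e(0)\ne o_j$. Otherwise only an arbitrarily short initial part $(x(\tau),y(\tau))$ of $e$ matters, and there are two cases.

- If $y\equiv0$, this part lies on the negative $x$-axis and misses the ball.
- If $y\not\equiv0$, analyticity gives $|y(\tau)|\ge C\tau^k$ for some $C>0$ and some integer $k$. A point of $e$ in $W_{j,n}$ would have $x\ge1/(2n)$, hence $\tau\ge C'/n$, hence $|y|\ge C''n^{-k}$. For large $n$ this contradicts $|y|\le2^{-n}$.

It follows that if $e_0^+$ is none of the $s_j$, then $H(e,A_n)=h_0(e)=h_g(e)$ for large $n$.

If $e_0^+=s_j$, then for large $n$ the edge misses the other balls and meets $W_{j,n}$ exactly in its diameter on the $x$-axis. Work in the local trivialization. The holonomy before the ball tends to $1$. The holonomy across the ball is $\exp v_j+O(2^{-n})$, the error coming from $A_0$. The holonomy after the ball tends to $h_0(e)$. Therefore $H(e,A_n)\to g(s_j)h_0(e)$. *Q.E.D.*

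**Lemma 4.3**

*Every $h\in\overline{\mathcal A}$ equals $h_g$ for some admissible $g$.*

**Proof of Lemma 4.3**

An edge parametrized by arc length has a unique maximal analytic continuation $c:J\to\Sigma$ to an open interval $J$. This curve still has unit speed. By the identity theorem, two maximal curves that share a ray differ by a reparametrization $t\mapsto t_0\pm t$. Choose one curve $c$, with $0\in J$, from each class. Every ray then leaves some point $c(t)$ of exactly one chosen curve, forwards or backwards, and we label it $(t,+)$ or $(t,-)$.

We check when two labels give the same ray. If $(t,+)$ and $(t',-)$ did, we would have $c(t+\tau)=c(t'-\tau)$ identically. The velocity would then vanish at $(t+t')/2$, which is impossible. If two different labels with the same sign give the same ray, then $J=\mathbb R$ and $c$ is periodic. So the labels are unique for a non-periodic curve, and unique modulo the least period $L$ for a periodic one.

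Let $c_{t,t'}$ be the path along $c$ from parameter $t$ to parameter $t'$, and put

$$u_c(t)=h(c_{0,t})^{-1}\,h_0(c_{0,t}). \tag{4.4}$$

For non-periodic $c$ define $g(t,\pm)=u_c(t)$. For periodic $c$ define

$$g(t,+)=u_c(t)\quad(0\le t<L),\qquad g(t,-)=u_c(t)\quad(0<t\le L). \tag{4.5}$$

Jumps can occur only at multiples of a period, so $g$ is admissible. For $t<t'$ in $J$, or in $[0,L]$ in the periodic case, (4.2) gives

$$h_g(c_{t,t'})=u_c(t)\,h_0(c_{t,t'})\,u_c(t')^{-1}=h(c_{0,t})^{-1}h(c_{0,t'})=h(c_{t,t'}). \tag{4.6}$$

Every edge is a product of such arcs or their inverses, so $h_g=h$. *Q.E.D.*

Returning to the theorem, write $h=h_g$ and fix a partition as in (4.2) for each $e_i$. Let $D_n$ be the finite set of rays that occur in (4.2) for $e_1,\dots,e_n$, together with their opposites. Let $D_\infty=\bigcup_nD_n$. For $n\le\infty$ put

$$g_n=g\ \text{ on }D_n,\qquad g_n=1\ \text{ elsewhere}. \tag{4.7}$$

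Because $D_n$ is closed under taking opposites, every jump of $g_n$ is a jump of $g$. So all the $g_n$ are admissible, and on any edge $e$ a single partition serves for all of them. Thus $h_{g_n}(e)$ is a fixed expression in the values of $g_n$ on finitely many rays, and

$$h_{g_n}(e)=h_{g_\infty}(e)\qquad\text{for all large }n. \tag{4.8}$$

By Lemma 4.2, $[h_{g_n}]\in\mathcal S_1$ for finite $n$. Hence $h'=h_{g_\infty}$ has its class in $\mathcal S_2$. Since $g_\infty=g$ on every ray used for $e_i$, we have $h'(e_i)=h(e_i)$.

The last assertion of the theorem follows because membership in a set of $\mathcal B$ depends on countably many edges only. *Q.E.D.*

On any continuous family, the Wilson loops of a point of $\mathcal S_2$ are of the second Baire class, and in particular are Borel functions. This is consistent with the nowhere continuity results of [5, 6], since a function of the second class, such as the characteristic function of the rationals, can be discontinuous everywhere.

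For $\mu_{AL}$ the thickness of $\mathcal S_2$ persists when all Borel sets are allowed.

**Proposition 4.4**

*Every Borel set $B\subset\Omega$ with $\mu_{AL}(B)>0$ meets both $\mathcal S_2$ and its complement.*

**Proof**

Let $\Lambda$ be the set of pairs $(c,t)$, where $c$ is one of the curves chosen in Lemma 4.3 and $t\in J\setminus\{0\}$, or $t\in(0,L]$ if $c$ is periodic. Consider the continuous map

$$\Phi:\overline{\mathcal A}\to G^\Lambda,\qquad\Phi(h)_{(c,t)}=h(c_{0,t}). \tag{4.9}$$

It is injective, because these paths generate all edges. It is surjective, because arbitrary group elements may be put in place of $h(c_{0,t})$ in (4.4), with $u_c(0)=1$, and (4.6) then shows that $h_g$ takes these values. So $\Phi$ is a homeomorphism.

Given finitely many elements of $\Lambda$, cut the curves involved at $0$ and at the given parameters. The resulting arcs use no ray twice. By analyticity they can be subdivided into distinct edges of a finite graph. Their holonomies are therefore independent and Haar distributed, and so are the partial products $h(c_{0,t})$. Thus $\Phi$ carries the Ashtekar-Lewandowski measure to the Haar measure of the compact group $G^\Lambda$.

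Haar measure on a compact group is completion regular: every Borel set contains a Baire set of the same measure [15, Sect. 64]. A Baire subset of $G^\Lambda$ depends on countably many coordinates. Hence the preimage of $B$ in $\overline{\mathcal A}$ contains a non-empty set $C$ defined by conditions on countably many of the coordinates (4.9). By Theorem 4.1, $C$ contains some $h'$ with $[h']\in\mathcal S_2$.

On the other hand, a chart contains continuum many circles, and the coordinate $(c,L)$ is unconstrained in $C$ for all but countably many of them. Making these holonomies trivial or non-trivial at will produces $2^{\mathfrak c}$ distinct points of $B$, where $\mathfrak c$ is the cardinality of the continuum. But $\mathcal S_0$ has at most $\mathfrak c$ points, and so do $\mathcal S_1$ and $\mathcal S_2$, since $\mathfrak c^{\aleph_0}=\mathfrak c$. Hence $B\not\subset\mathcal S_2$. *Q.E.D.*

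So $\mathcal S_2$ has outer measure one and inner measure zero. It carries $\mu_{AL}$ in the same sense in which the continuous paths carry Wiener measure on the product $\sigma$-algebra of $\mathbb R^{[0,1]}$. This is the notion of support used in [4].

## 5. Square integrable functions on limits of connections

For $Y\subset\Omega$ let $\mathcal B_Y=\{B\cap Y:B\in\mathcal B\}$. Proposition 5.1 of [4] says that the cylindrical measure induced by $\mu_{AL}$ on $\mathcal A/\mathcal G$ has no $\sigma$-additive extension. Theorem 3.1 shows that no other choice of invariant measure avoids this obstruction, unless it describes flat connections only.

**Proposition 5.1**

*Let $Y\subset\mathcal R$ be $\mathcal D$-invariant, and let $m$ be an invariant $\sigma$-additive probability measure on $\mathcal B_Y$. Then each null-homotopic loop has trivial holonomy $m$-almost everywhere. If $Y$ consists of classes of $C^1$ connections, then $m$-almost every one of them has zero curvature.*

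**Proof**

The formula $\mu(B)=m(B\cap Y)$ defines an invariant measure on $\mathcal B$. Its regular extension is invariant too, by uniqueness. Since $\mu^*(\mathcal R)=1$, Corollary 3.5 gives $\mu(\mathcal F)=1$, which proves the first assertion.

For the second, cover $\Sigma$ by countably many coordinate cubes. Almost every connection has trivial holonomy around all coordinate rectangles with rational corners in these cubes. Its curvature, being continuous, then vanishes. *Q.E.D.*

On $\mathcal S_2$ there is no obstruction for any measure.

**Proposition 5.2**

*For every probability measure $\mu$ on $\mathcal B$, the formula*

$$\mu_2(B\cap\mathcal S_2)=\mu(B) \tag{5.1}$$

*defines a $\sigma$-additive measure on $\mathcal B_{\mathcal S_2}$, which is invariant if $\mu$ is. Restriction of functions is a unitary map*

$$L^2(\Omega,\mathcal B,\mu)\longrightarrow L^2(\mathcal S_2,\mathcal B_{\mathcal S_2},\mu_2). \tag{5.2}$$

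**Proof**

If two sets of $\mathcal B$ have the same intersection with $\mathcal S_2$, their symmetric difference misses $\mathcal S_2$ and is empty by Theorem 4.1. Hence $B\mapsto B\cap\mathcal S_2$ is an isomorphism of $\sigma$-algebras, and (5.1) is a $\sigma$-additive measure. The map (5.2) is an isometry whose range contains the simple functions, so it is unitary.

An element of $\mathcal D$ is isotopic to the identity, and so pulls $P$ back to an isomorphic bundle. It therefore preserves $\mathcal S_0$. Being a homeomorphism of $\Omega$, it also preserves $\mathcal S_1$ and $\mathcal S_2$. The invariance of $\mu_2$ now follows from (5.1). *Q.E.D.*

It was shown in [4] that completing the square integrable cylindrical functions on $\mathcal A/\mathcal G$ gives $L^2(\Omega,\mathcal B,\mu_{AL})$. By (5.2), this completion is already a space of functions on $\mathcal S_2$. More generally, for every invariant measure that is not concentrated on flat connections, $\mathcal S_2$ is the first member of the chain $\mathcal S_0\subset\mathcal S_1\subset\mathcal S_2\subset\cdots$ that carries the measure.
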